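\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mm}{\mathfrak m}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\D}{{\mathrm D}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\LIP}{\mathbf{Lip}}
\newcommand{\cl}{\underline{c}}
\newcommand{\cu}{\overline{c}}
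\newcommand{\li}{\varliminf_{\lambda\to+\infty}}
\newcommand{\ls}{\varlimsup_{\lambda\to+\infty}}

\title{Brezis--Van Schaftingen--Yung estimates on arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known lower bounds for the Brezis--Van Schaftingen--Yung functional on metric measure spaces need a doubling or a porosity hypothesis. We prove lower bounds by the minimal $*$-upper gradient that hold for every Borel function on every metric measure space. For the upper limit our constant is $\Gamma(p+1)\Gamma(N)/\Gamma(N+p)$, which is optimal for $N=1$ and $N\geq2$. For the lower limit our constant is optimal up to a factor $2$. We also find the optimal constant in the upper bound, characterize Sobolev and BV functions without doubling or Poincar\'e inequalities, and show that, under density assumptions, the functional controls the pointwise Lipschitz constant exactly on Lipschitz differentiability spaces.
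\end{abstract}
\noindent\textbf{MSC (2020):} 30L15, 28A75, 46E36

\section{Introduction}

The formulas of Bourgain--Brezis--Mironescu \cite{BBM} and Brezis--Van Schaftingen--Yung (BVY) \cite{BVY} recover a Sobolev norm from the differences of a function. On a metric measure space $(X,\d,\mm)$, for $p\geq1$ and $N>0$, the BVY functional is $F_\lambda(u):=\lambda^p(\mm\times\mm)(E_{\lambda,u})$, where
\[
E_{\lambda,u}:=\big\{(x,y): x\neq y,\ |u(x)-u(y)|\geq\lambda\,\d(x,y)^{q}\big\},\qquad q:=1+\frac Np .
\]
This paper is concerned with the following question:
\begin{center}
\emph{Which gradient does $F_\lambda$ control when nothing is assumed about the space?}
\end{center}

In $\R^N$, Gobbino and Picenni \cite{GP} bounded the $\Gamma$-lower limit of $F_\lambda$ by the Sobolev energy, and $\Gamma$-convergence is proved in \cite{LYYYZ}. On PI spaces, that is, doubling spaces with a Poincar\'e inequality, volume-normalized versions of $F_\lambda$ were studied by Dai, Lin, Yang, Yuan and Zhang \cite{DLYYZ}. For such versions and general functions, Hyt\"onen, Yang, Yuan and Zhao \cite{HYYZ} control the Sobolev energy by the supremum over $\lambda$ on doubling spaces. Dai, Hyt\"onen, Yang, Yuan and Zhao \cite{DHYYZ} control it by the lower limit on PI spaces. The work closest to ours is that of Han, Xu and Zhu \cite{HXZ}, who replaced the PI condition by the following two hypotheses.

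\begin{assumption}\label{assump}\leavevmode
\begin{itemize}
\item[(A)] Every porous Borel set is $\mm$-null. A set $S$ is porous if $\varlimsup_{y\to x}\d(y,S)/\d(y,x)>0$ for all $x\in S$.
\item[(B)] For some $r_0>0$, the function $\Theta(x):=\sup_{0<r\leq r_0}r^{-N}\mm(B_r(x))$ has finite integral over every bounded set.
\end{itemize}
\end{assumption}

Write $\theta_N^\pm$ for the upper and lower $N$-densities of $\mm$, and $\Lip(u),\lip(u)$ for the upper and lower pointwise Lipschitz constants. The main theorem of \cite{HXZ} says that, under (A) and (B), Lipschitz functions with bounded support satisfy
\begin{equation}\label{HXZ}
\begin{aligned}
\li F_\lambda(u)&\geq 2^{-5N-3p}\int_X\theta_N^-\frac{\lip(u)^{N+p}}{\Lip(u)^N}\,\d\mm,\\
\ls F_\lambda(u)&\leq2\int_X\theta_N^+\Lip(u)^p\,\d\mm .
\end{aligned}
\end{equation}
On Lipschitz differentiability spaces, $\lip(u)$ and $\Lip(u)$ both equal the minimal $*$-upper gradient $|\D u|_*$ of Bate, Eriksson-Bique and Soultanis \cite{BES}. On other spaces the lower bound degenerates with the ratio $\lip(u)/\Lip(u)$.

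Our main theorem shows that the lower bound by $|\D u|_*$ needs no hypothesis. Set
\[
a:=\frac{N}{N+p}\Big(\frac p{N+p}\Big)^{p/N},\qquad
\cl:=\max\Big\{a,\frac12\Big\}a^{N-1},\qquad
\cu:=\frac{\Gamma(p+1)\Gamma(N)}{\Gamma(N+p)} .
\]

\begin{theorem}[Theorems \ref{lower} and \ref{upper}]\label{main}
Let $p\geq1$, $N>0$, and let $(X,\d,\mm)$ be any metric measure space. Every Borel function $u:X\to\R$ satisfies
\begin{align}
\li F_\lambda(u)&\geq\cl\int_X\theta_N^-|\D u|_*^p\,\d\mm,\label{I}\\
\ls F_\lambda(u)&\geq\cu\int_X\theta_N^-|\D u|_*^p\,\d\mm\qquad(N\geq1).\label{II}
\end{align}
If {\rm(A)} holds and $u$ is Lipschitz, then
\begin{equation}\label{III}
\li F_\lambda(u)\geq\int_X\theta_N^-\max\Big\{\cl\,|\D u|_*^p,\ \frac{a^N\lip(u)^{N+p}}{(\lip(u)+\Lip(u))^N}\Big\}\,\d\mm .
\end{equation}
If {\rm(B)} holds and $u$ is Lipschitz with bounded support, then
\begin{equation}\label{IV}
\ls F_\lambda(u)\leq\int_X\theta_N^+\Lip(u)^p\,\d\mm .
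\end{equation}
\end{theorem}

Since $a^N\geq2^{-N-p}$, the last two estimates contain \eqref{HXZ}. For fixed $p$, both $\cl$ and $\cu$ are of order $N^{-p}$, whereas the constant in \eqref{HXZ} decays exponentially.

To prove \eqref{I} and \eqref{II}, we let $x$ run along a curve fragment and keep $y$ fixed and arbitrary. This leads to an inequality on the real line, which we integrate in $y$. No regularity is needed at $y$, so we never use a covering or differentiation theorem in $X$.

\begin{remark}
Counterexample \ref{sharp} shows the following, already for compact Ahlfors regular spaces. The constant $1$ in \eqref{IV} is optimal for all $N\geq1$. The constant $\cu$ is optimal for $N=1$ and all real $N\geq2$. For $N\geq1$, the best constant in \eqref{I} lies between $\cl$ and $a^{N-1}$. These differ by a factor at most $2$, which tends to $1$ as $N/p\to\infty$. The two limits really have different best constants: for $p=N=2$ we have $a^{N-1}=\frac14<\frac13=\cu$. Finally, \eqref{I} with $\lip(u)$ in place of $|\D u|_*$ is false for every positive constant.

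We do not determine the exact best constant in \eqref{I}, nor the one in \eqref{II} for $1<N<2$.
\end{remark}

Next we characterize the Sobolev and BV spaces themselves. We write $\Ch_p$ for the Cheeger energy, whose domain is $W^{1,p}$ if $p>1$ and $BV$ if $p=1$.

\begin{corollary}[see Section \ref{sobolev}]\label{cor}
Assume {\rm(B)} and $\theta_N^+\leq\beta<\infty$ a.e., and let $\alpha>0$.
\begin{itemize}
\item[\bf(a)] If $\theta_N^-\geq\alpha$ a.e., then the $L^p$-relaxations of $\varliminf_\lambda F_\lambda$ and $\varlimsup_\lambda F_\lambda$ from Lipschitz functions with bounded support lie between $\cl\,\alpha\Ch_p$ and $\beta\Ch_p$.
\item[\bf(b)] If, for some $r_1>0$, $\mm(B_r(x))\geq\alpha r^N$ for all $x\in X$ and $r\leq r_1$, then the lower and upper $\Gamma$-limits of $F_\lambda$ in $L^p(\mm)$ lie between $c\,\alpha\Ch_p$ and $\beta\Ch_p$, where $c=c(p,N)>0$.
\end{itemize}
\end{corollary}

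Our last result says exactly when the gap between $|\D u|_*$ and $\Lip(u)$ in Theorem \ref{main} can be closed. The implication from (a) to (c) is due to \cite{HXZ}; we prove its converse.

\begin{theorem}[see Section \ref{equivalence}]\label{LDS}
Assume {\rm(B)} and $\theta_N^->0$ a.e. The following are equivalent.
\begin{itemize}
\item[\bf(a)] $(X,\d,\mm)$ is a Lipschitz differentiability space.
\item[\bf(b)] $\li F_\lambda(u)\geq\cl\int_X\theta_N^-\Lip(u)^p\,\d\mm$ for all Lipschitz $u$ with bounded support.
\item[\bf(c)] There is $C>0$ with $\ls F_\lambda(u)\geq C\int_X\theta_N^-\Lip(u)^p\,\d\mm$ for all such $u$.
\end{itemize}
\end{theorem}

Section \ref{prelim} fixes notation. Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{LDS} are proved in Sections \ref{estimates}, \ref{sobolev} and \ref{equivalence}, respectively. The examples are constructed in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}

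A metric measure space is a complete separable metric space with a Borel measure that is finite and positive on the open balls $B_r(x)$. We use the conventions $0\cdot\infty=0$ and $0/0=0$. For a set $K$ we write $\d_K:=\d(\cdot,K)$ and $K^\eta:=\{\d_K\leq\eta\}$. The Lebesgue measure of $S\subset\R$ is $|S|$.

\begin{definition}[Densities and Lipschitz constants]
The functions $\theta_N^+(x)$ and $\theta_N^-(x)$ are the upper and lower limits of $r^{-N}\mm(B_r(x))$ as $r\to0^+$. Likewise, $\Lip(u)(x)$ and $\lip(u)(x)$ are the upper and lower limits of $r^{-1}\sup_{B_r(x)}|u-u(x)|$. The global Lipschitz constant is $\LIP(u)$, and $\Lip_a(u)(x):=\inf_{r>0}\LIP(u|_{B_r(x)})$. The space of Lipschitz functions with bounded support is $\Lip_b(X)$.
\end{definition}

A \emph{fragment} is a bi-Lipschitz map $\gamma:K\to X$ with $K\subset\R$ compact. Its metric speed $|\dot\gamma|(t)=\lim_{K\ni t'\to t}\d(\gamma_t,\gamma_{t'})/|t-t'|$ exists for a.e.\ $t\in K$.

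\begin{definition}[$*$-upper gradients]
A Borel function $g:X\to[0,\infty]$ is a $*$-upper gradient of a Borel function $u:X\to\R$ if $|(u\circ\gamma)'|\leq (g\circ\gamma)|\dot\gamma|$ a.e., for every fragment $\gamma$ such that $u\circ\gamma$ is Lipschitz. This class contains $+\infty$ and is closed under countable infima. Hence it has an $\mm$-a.e.\ smallest element, denoted by $|\D u|_*$.
\end{definition}

For Lipschitz $u$ this is the minimal $*$-upper gradient of \cite[Section 2]{BES}, and $|\D u|_*\leq\lip(u)$ a.e. The definition immediately gives locality: for Lipschitz $u,v$ and a Borel set $A$,
\begin{equation}\label{local}
|v(x)-v(y)|\leq|u(x)-u(y)|\ \ \forall x,y\in A\quad\Longrightarrow\quad|\D v|_*\leq|\D u|_*\ \text{ a.e.\ on }A .
\end{equation}

Following \cite{Cheeger,Bate}, $X$ is a \emph{Lipschitz differentiability space} if it is covered, up to a null set, by countably many Borel sets $U_i$ with Lipschitz maps $\varphi_i:X\to\R^{n_i}$ having this property: for every Lipschitz $u$ and a.e.\ $x\in U_i$, there is a unique $\xi\in\R^{n_i}$ with $\Lip(u-\xi\cdot\varphi_i)(x)=0$. The next result is used only in Sections \ref{sobolev} and \ref{equivalence}.

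\begin{theorem}[\cite{BES}, Theorems 1.5 and 1.7]\label{BES}
Let $(X,\d,\mm)$ be a metric measure space.
\begin{itemize}
\item[\rm(i)] For $u\in\Lip_b(X)$ there are $u_j\in\Lip_b(X)$ with $\LIP(u_j)\leq\LIP(u)$ and $|u_j|\leq|u|$, such that $u_j\to u$ everywhere and $\Lip_a(u_j)\to|\D u|_*$ a.e.
\item[\rm(ii)] $X$ is a Lipschitz differentiability space if and only if $\Lip(u)=|\D u|_*$ a.e.\ for every Lipschitz $u$. This holds if and only if there are moduli of continuity $\omega_x$ such that every Lipschitz $u$ satisfies $\Lip(u)(x)\leq\omega_x(|\D u|_*(x))$ for a.e.\ $x$.
\end{itemize}
\end{theorem}

\begin{definition}[Cheeger energy, cf.\ \cite{AD,AGS}]
For a Borel measure $\nu$ that is finite on bounded sets and $u\in L^p(\nu)$, set
\[
\Ch_p^\nu(u):=\inf\Big\{\varliminf_{j\to\infty}\int_X\Lip(v_j)^p\,\d\nu:\ v_j\in\Lip_b(X),\ v_j\to u\text{ in }L^p(\nu)\Big\}.
\]
This functional is lower semicontinuous on $L^p(\nu)$. We write $\Ch_p:=\Ch_p^\mm$.
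\end{definition}

Finally, for a Borel function $u$ we put
\[
\hat E_{\lambda}(x):=\{y:(x,y)\in E_{\lambda,u}\},\qquad h_\lambda(x):=\lambda^p\mm(\hat E_\lambda(x)),
\]
so that $F_\lambda(u)=\int_Xh_\lambda\,\d\mm$. The constant $a$ is the maximum of the concave function $s\mapsto s-s^q$ on $[0,1]$:
\begin{equation}\label{a}
a=\sigma-\sigma^q,\qquad\sigma:=q^{-1/(q-1)}\in(a,1).
\end{equation}

\section{Two-sided estimates on general spaces}\label{estimates}

\subsection{One-dimensional inequalities}

A \emph{profile} is a function $f:\R\to[0,\infty)$ such that
\[
|f(t)-f(t')|\leq|t-t'|\leq f(t)+f(t')\qquad\forall\,t,t'\in\R .
\]
It models the distance from a fixed point to the points of a line. Set $T_f(s):=\frac12|\{f<s\}|$. The set $\{f<s\}$ has diameter at most $2s$, and its $\eta$-neighborhood lies in $\{f<s+\eta\}$. Hence
\begin{equation}\label{T}
s-\min f\leq T_f(s)\leq s,\qquad T_f(s)-s\ \text{ is non-decreasing on }(\min f,\infty).
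\end{equation}

\begin{definition}
Let $\omega$ be a probability measure with compact support in $(0,\infty)$. Let $w:[0,\infty)\to[0,\infty)$ be non-zero, non-increasing and right-continuous, with bounded support. The pair $(\omega,w)$ is \emph{admissible} if every profile $f$ satisfies
\begin{equation}\label{adm}
\int\tau^p\,\big|\{t\in\R:|t|\geq\tau f(t)^q\}\big|\,\d\omega(\tau)\geq\int_\R w(f(t))\,\d t .
\end{equation}
Its \emph{value} is $I(w):=N\int_0^\infty w(s)s^{N-1}\,\d s$.
\end{definition}

\begin{lemma}\label{pair1}
The Dirac mass at $1$ and $w=\max\{1,\frac1{2a}\}\chi_{[0,a)}$ form an admissible pair of value $\cl$.
\end{lemma}

\begin{proof}
Let $S:=\{t:|t|\geq f(t)^q\}$. We may assume $\min f<a$. Since $S$ contains $\{f<\sigma\}\setminus(-\sigma^q,\sigma^q)$, \eqref{T} and \eqref{a} give
\[
|S|\geq2T_f(a)+2(\sigma-a)-2\sigma^q=|\{f<a\}| .
\]
This settles the case $a\geq\frac12$.

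Let $a<\frac12$ and $\mu:=|\{t>0:f(t)<a\}|\leq2a$. By symmetry it suffices to show $|S\cap(0,\infty)|\geq\mu/(2a)$, and we may assume $\mu>0$. Let $t_*:=\sup\{f<a\}\geq\mu$ and $\kappa:=\min\{\mu/a,1\}$. By concavity, every $s$ in the interval $(1-\kappa)\sigma+\kappa[a,1]\subset[a,1]$ satisfies $s-s^q\geq(1-\kappa)a\geq a-\mu$. For such $s$, the point $t=t_*+s-a$ has $f(t)\leq s$ and $t\geq s^q$, so $t\in S$. Moreover $S$ contains $\{t>a:f(t)<a\}$, which lies to the left of $t_*$. Thus
\[
|S\cap(0,\infty)|\geq\kappa(1-a)+(\mu-a)_+ .
\]
If $\mu\leq a$, the right-hand side is $\mu(1-a)/a\geq\mu/(2a)$. Otherwise it is $1-2a+\mu\geq(1-2a)\frac\mu{2a}+\mu=\frac\mu{2a}$.
\end{proof}

\begin{lemma}\label{pair2}
If $N\geq1$, there are admissible pairs with value arbitrarily close to $\cu$.
\end{lemma}

\begin{proof}
The proof has two steps.

\paragraph{Step 1.} Let $N>1$, let $g$ be a profile with $\min g>0$, and let $T=T_g$. We prove the Hardy-type inequality
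\begin{equation}\label{hardy}
\frac{N+p}{p+1}\int_0^\infty\frac{T(s)^{p+1}}{s^{N+p+1}}\,\d s\geq\cu\,N\int_0^\infty\frac{T(s)}{s^{N+1}}\,\d s=\frac{\cu}2\int_\R g^{-N}\,\d t .
\end{equation}
By scaling, assume $\min g=1$. For $s>1$ write $T(s)=s-1+P(s)$. By \eqref{T}, $P$ is non-decreasing with values in $[0,1]$. If $P=0$, the first two integrals are Beta integrals and both sides equal $\cu/(N-1)$. In general $T^{p+1}\geq(s-1)^{p+1}+(p+1)(s-1)^pP$, so it suffices to show
\[
\int_1^\infty P(s)\Big[(N+p)\Big(1-\frac1s\Big)^p-\cu\,N\Big]\frac{\d s}{s^{N+1}}\geq0 .
\]
The bracket is increasing, and its integral against $s^{-N-1}\d s$ is $(N+p)\mathrm B(p+1,N)-\cu=0$. Let $s_1$ be its zero. Replacing $P$ by $P-P(s_1)$ leaves the integral unchanged and makes the integrand non-negative. This proves \eqref{hardy}.

\paragraph{Step 2.} For small $\delta>0$, set
\[
\Lambda:=N\log\frac1\delta,\quad\tau_0^p:=\frac{N+p}N,\quad\tau_1^p:=\tau_0^p\delta^{-N},\quad\d\omega:=\frac p\Lambda\chi_{[\tau_0,\tau_1]}\frac{\d\tau}\tau .
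\]
Given a profile $f$, let $g:=f+\delta$, $T:=T_g$ and
\[
\Phi(t):=(N+p)\int_{g(t)}^\infty\frac{\min\{|t|,s\}^p}{s^{N+p+1}}\,\d s .
\]
Then $\Phi\leq(|t|/g^{q})^p$ and $\Phi\leq\tau_0^pg^{-N}\leq\tau_1^p$. Hence the left-hand side of \eqref{adm} is at least
\[
\int\tau^p|\{\Phi\geq\tau^p\}|\,\d\omega(\tau)=\frac J\Lambda,\qquad J:=\int_\R(\Phi-\tau_0^p)_+\,\d t .
\]
Since $T(s)\leq s$, comparison with the centered interval of the same measure gives
\begin{equation}\label{rearr}
\int_{\{g<s\}}\min\{|t|,s\}^p\,\d t\geq\frac{2\,T(s)^{p+1}}{p+1}.
\end{equation}

Suppose $N>1$. By Fubini's theorem, \eqref{rearr} and \eqref{hardy}, $\int\Phi\geq\cu\int g^{-N}$. By \eqref{T},
\[
\int_\R\min\{\Phi,\tau_0^p\}\,\d t\leq2N\tau_0^p\int_1^\infty\frac{T(s)}{s^{N+1}}\,\d s\leq\frac{2(N+p)}{N-1}.
\]
Define $R$ by $\cu R^{1-N}=N+p$. If $\min g<R$, then
\[
\cu\int_\R\min\{g^{-N},R^{-N}\}\,\d t\geq2\cu\int_R^\infty s^{-N}\,\d s=\frac{2(N+p)}{N-1}.
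\]
Therefore $J\geq\cu\int(g^{-N}-R^{-N})_+$, and this is trivial if $\min g\geq R$. So $w(s):=\cu\Lambda^{-1}((s+\delta)^{-N}-R^{-N})_+$ gives an admissible pair. Its value is $\cu\Lambda^{-1}(\Lambda+O(1))\to\cu$ as $\delta\to0$.

Suppose $N=1$, so that $\cu=1$. If $\min f<\delta$, then $T(s)\geq s-2\delta$, and \eqref{rearr} gives
\[
J\geq\int_{\{g<1\}}\Phi\,\d t-2\tau_0^p\geq2\int_{2\delta}^1\Big(1-\frac{2\delta}s\Big)^{p+1}\frac{\d s}s-2\tau_0^p\geq2(\Lambda-C),
\]
with $C=C(p)$. As $|\{f<\delta\}|\leq2\delta$, we may take $w:=(1-C/\Lambda)\delta^{-1}\chi_{[0,\delta)}$, whose value tends to $1$.
\end{proof}

Fragments have gaps and are only almost isometric, so we need a stable form of \eqref{adm}.

\begin{lemma}\label{stable}
Let $(\omega,w)$ be admissible, $R:=\sup\{w>0\}$ and $0<\eta<R/2$. There are $W>\epsilon>0$ with the following property. Let $G\subset[-W,W]$ be Borel, with $0\in G$ and $|[-W,W]\setminus G|\leq\epsilon$. Let $\phi:G\to[0,\infty)$ and $v:G\to\R$ be Borel functions with $\phi(0)<R$ and
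\[
|\phi(t)-\phi(t')|\leq|t-t'|\leq\phi(t)+\phi(t')+\epsilon,\qquad|v(t)-v(0)-t|\leq\epsilon
\]
for $t,t'\in G$. Then
\begin{equation}\label{stab}
\int\tau^p\,\big|\{t\in G:|v(t)|\geq\tau\phi(t)^q\}\big|\,\d\omega(\tau)\geq\int_Gw(\phi+2\eta)\,\d t .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be supported in $[\tau_0,\tau_1]\subset(0,\infty)$. Put $W_0:=Rw(0)\tau_0^{-p}$ and $b_0:=W_0+\tau_1(W_0+2R)^q$. Choose $W\geq W_0+2R$ such that $\tau_0(s-2R)^q>s+b_0$ for all $s>W$, and set
\[
\epsilon:=\min\Big\{2\eta,\ \tau_0\eta^q,\ \tau_1^{-p}\int_{R-\eta}^Rw\,\d s\Big\}>0 .
\]
The function $f(t):=\eta+\inf_{t'\in G}(\phi(t')+|t-t'|)$ is a profile, since $\epsilon\leq2\eta$. It equals $\phi+\eta$ on $G$, and $|f(t)-|t||\leq f(0)\leq2R$. Let $b:=v(0)$ and $S_\tau:=\{|t|\leq W:|t+b|\geq\tau f(t)^q\}$. We claim that
\[
\int\tau^p|S_\tau|\,\d\omega(\tau)\geq\int_\R w(f)\,\d t .
\]
If $|b|\geq b_0$, then $S_\tau\supset[-W_0,W_0]$, while the right-hand side is at most $2Rw(0)$. If $|b|<b_0$, the restriction $|t|\leq W$ in $S_\tau$ is redundant, and the claim is \eqref{adm} for the profile $f(\cdot-b)$.

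For $t\in S_\tau\cap G$ we have $|v(t)|\geq\tau(\phi(t)+\eta)^q-\epsilon\geq\tau\phi(t)^q$. So the left-hand side of \eqref{stab} is at least $\int w(f)-\tau_1^p\epsilon$. We may assume $\min f+\eta<R$, since otherwise the right-hand side vanishes. As $f$ is a $1$-Lipschitz map onto $[\min f,\infty)$,
\begin{align*}
\int_\R\big(w(f)-w(f+\eta)\big)\,\d t&\geq\int_{\min f}^\infty\big(w(s)-w(s+\eta)\big)\,\d s\\
&=\int_{\min f}^{\min f+\eta}w\,\d s\geq\tau_1^p\epsilon .
\end{align*}
This proves \eqref{stab}.
\end{proof}

\subsection{Lower bound estimates}

\begin{proposition}\label{transfer}
Let $(\omega,w)$ be admissible, let $u:X\to\R$ be Borel, and set $H_\lambda:=\int h_{\tau\lambda}\,\d\omega(\tau)$. There is a Borel function $H$ such that
\[
\int_XH\,\d\mm\leq\li\int_XH_\lambda\,\d\mm,\qquad H\geq\max\Big\{I(w)\,\theta_N^-|\D u|_*^p,\ \li H_\lambda\Big\}\quad\text{a.e.}
\]
\end{proposition}

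\begin{proof}
The proof has three steps.

\paragraph{Step 1.} Fix $\eta$, and let $R,W,\epsilon$ be as in Lemma \ref{stable}. Put $\epsilon':=\epsilon/(2W)$ and $I_\eta:=I(w(\cdot+2\eta))$, so that $I_\eta\uparrow I(w)$ as $\eta\downarrow0$. Let $\gamma:K\to X$ be a fragment and let $\ell,\vartheta,s_0>0$. Assume that, for all $t,t'\in K$ and $s\leq s_0$,
\begin{equation}\label{flat}
\begin{gathered}
(1-\epsilon')|t-t'|\leq\d(\gamma_t,\gamma_{t'})\leq|t-t'|,\qquad\mm(B_s(\gamma_t))\geq\vartheta s^N,\\
|u(\gamma_t)-u(\gamma_{t'})-\ell(t-t')|\leq\epsilon'\ell|t-t'| .
\end{gathered}
\end{equation}
\textbf{Claim:}
\begin{equation}\label{claim}
\sup_{M\in\N}\ \li\int_K\min\{H_\lambda(\gamma_t),M\}\,\d t\geq C_0:=I_\eta\vartheta\ell^p|K| .
\end{equation}

Define $r$ by $\lambda r^{q-1}=\ell$, that is, $\lambda^pr^N=\ell^p$. Let
\[
A:=\{t\in K:H_\lambda(\gamma_t)\leq M\},\qquad A':=\{t\in A:|[t-Wr,t+Wr]\setminus A|\leq\epsilon r\}.
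\]
If $|K\setminus A|>C_0/M$, the integral in \eqref{claim} exceeds $C_0$. So consider only those $\lambda$ for which $|K\setminus A|\leq C_0/M$. Fubini's theorem gives $\epsilon r|A\setminus A'|\leq2Wr|K^{Wr}\setminus A|$, and $|K^{Wr}\setminus K|\to0$ because $K$ is compact. Hence
\begin{equation}\label{Aprime}
|K\setminus A'|\leq(1+2W/\epsilon)\,C_0/M+o(1)\qquad\text{as }\lambda\to+\infty .
\end{equation}
For \emph{every} $y\in X$ we have
\begin{equation}\label{everyy}
\int\tau^p\,\big|\{t\in A:(\gamma_t,y)\in E_{\tau\lambda,u}\}\big|\,\d\omega(\tau)\geq\int_{A'}w\Big(\frac{\d(\gamma_t,y)}r+2\eta\Big)\,\d t .
\end{equation}
Indeed, if the right-hand side is not zero, there is $t_0\in A'$ with $\d(\gamma_{t_0},y)<Rr$. Apply Lemma \ref{stable} with
\[
G:=\{|t|\leq W:t_0+rt\in A\},\quad\phi(t):=\frac{\d(\gamma_{t_0+rt},y)}r,\quad v(t):=\frac{u(\gamma_{t_0+rt})-u(y)}{\ell r}.
\]
Its hypotheses follow from \eqref{flat}. The inequality $|v(t)|\geq\tau\phi(t)^q$ means $(\gamma_{t_0+rt},y)\in E_{\tau\lambda,u}$, except for at most one $t$, where $\phi(t)=0$. This gives \eqref{everyy}.

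Multiply \eqref{everyy} by $\lambda^p$ and integrate in $y$. As a function of $y$, the integrand on the right has superlevel sets that are balls centered at $\gamma_t$ of radius at most $Rr$. Once $Rr\leq s_0$, the layer cake formula gives
\[
\int_AH_\lambda(\gamma_t)\,\d t\geq\lambda^p\vartheta r^NI_\eta|A'|=I_\eta\vartheta\ell^p|A'| .
\]
With \eqref{Aprime}, this proves the claim.

\paragraph{Step 2.} Choose $\lambda_j\to\infty$ realizing $\varliminf_\lambda\int H_\lambda\,\d\mm$. After passing to a subsequence, $\min\{H_{\lambda_j},M\}$ converges weakly$^*$ in $L^\infty(\mm)$ to a Borel function $H^M$, for each $M\in\N$. These functions increase with $M$ almost everywhere. Set $H:=\sup_MH^M$. Testing with indicators of bounded sets gives the asserted bound on $\int H\,\d\mm$, and, by Fatou's lemma, $H\geq\varliminf_\lambda H_\lambda$ a.e.

Apply Mazur's lemma in $L^2$ of a finite measure equivalent to $\mm$. We obtain a Borel $\mm$-null set $Z$ such that, for each $M$, convex combinations of the tails of $(\min\{H_{\lambda_j},M\})_j$ converge to $H^M$ at every point outside $Z$. By dominated convergence and \eqref{claim}, every fragment that satisfies \eqref{flat} and avoids $Z$ obeys
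\begin{equation}\label{Hgamma}
\int_KH(\gamma_t)\,\d t\geq I_\eta\vartheta\ell^p|K| .
\end{equation}

\paragraph{Step 3.} Let $\gamma$ be any fragment with $u\circ\gamma$ Lipschitz. We show that
\begin{equation}\label{pointwise}
H(\gamma_t)\geq I(w)\,\theta_N^-(\gamma_t)\Big(\frac{|(u\circ\gamma)'(t)|}{|\dot\gamma|(t)}\Big)^p\qquad\text{for a.e.\ }t\notin\gamma^{-1}(Z).
\end{equation}
If not, there are $\eta,\vartheta,\ell_0,s_0>0$ and a set of positive measure, disjoint from $\gamma^{-1}(Z)$, on which
\[
H(\gamma_t)<I_\eta\vartheta\ell_0^p,\qquad|(u\circ\gamma)'|>\ell_0|\dot\gamma|,\qquad\mm(B_s(\gamma_t))\geq\vartheta s^N\quad\forall s\leq s_0 .
\]
By the theorems of Egoroff and Lusin, it has a compact subset of positive measure on which the difference quotients defining $|\dot\gamma|$ and $(u\circ\gamma)'$ converge uniformly to continuous limits. Intersect this subset with a short closed interval around one of its density points $t_0$. Then multiply the parameter by a factor slightly larger than $|\dot\gamma|(t_0)$, reversing it if $(u\circ\gamma)'(t_0)<0$. The resulting fragment satisfies \eqref{flat} with some $\ell>\ell_0$, which contradicts \eqref{Hgamma}.

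Define $g:=(H/(I(w)\theta_N^-))^{1/p}$ on $\{H<\infty,\ \theta_N^->0\}\setminus Z$, and $g:=+\infty$ elsewhere. By \eqref{pointwise}, $g$ is a $*$-upper gradient of $u$. Thus $|\D u|_*\leq g$ a.e., which is the remaining assertion.
\end{proof}

\begin{theorem}\label{lower}
Estimates \eqref{I} and \eqref{II} hold for every Borel function on every metric measure space. Under {\rm(A)}, estimate \eqref{III} holds for every Lipschitz function.
\end{theorem}

\begin{proof}
Proposition \ref{transfer} and Lemma \ref{pair1} give \eqref{I}. For any admissible pair we have $\int H_\lambda\,\d\mm=\int F_{\tau\lambda}(u)\,\d\omega(\tau)$, whose lower limit is at most $\varlimsup_\lambda F_\lambda(u)$. So Lemma \ref{pair2} gives \eqref{II}.

For \eqref{III}, by Proposition \ref{transfer} and Lemma \ref{pair1} it remains to show
\begin{equation}\label{ball}
\li h_\lambda\geq a^N\theta_N^-\frac{\lip(u)^{N+p}}{(\lip(u)+\Lip(u))^N}\qquad\text{a.e.}
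\end{equation}
We use the argument of \cite{HXZ}, with optimized radii. For rational $\vartheta,L,s_0>0$, let $G$ be the closed set of those $y$ for which $\mm(B_s(y))\geq\vartheta s^N$ for all $s\leq s_0$, and $|u-u(y)|\leq L\,\d(\cdot,y)$ on $B_{s_0}(y)$. The set $G\cap\{\Lip(\d_G)>0\}$ is porous, hence null.

Let $x\in G$ lie outside this set, and let $0<\ell<\lip(u)(x)$. Points of $B_s(x)$ are at distance $o(s)$ from $G$, and $u$ is Lipschitz. So for all small $s$ there is $y\in G\cap B_s(x)$ with $|u(y)-u(x)|\geq\ell s$. For large $\lambda$, take
\[
\lambda r^{q-1}=\ell,\qquad\rho:=\frac{a\ell r}{\ell+L},\qquad s:=\sigma r-\rho>0 .
\]
Each $z\in B_\rho(y)$ satisfies $\d(x,z)<\sigma r$ and
\[
|u(z)-u(x)|\geq\ell s-L\rho=\ell r(\sigma-a)=\lambda(\sigma r)^q .
\]
Thus $h_\lambda(x)\geq\lambda^p\vartheta\rho^N=a^N\vartheta\ell^{N+p}(\ell+L)^{-N}$. Discard the countably many null sets, and let $\ell\uparrow\lip(u)(x)$, $L\downarrow\Lip(u)(x)$ and $\vartheta\uparrow\theta_N^-(x)$. This gives \eqref{ball}.
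\end{proof}

\subsection{The upper bound estimate}

\begin{theorem}\label{upper}
Under {\rm(B)}, estimate \eqref{IV} holds for every $u\in\Lip_b(X)$.
\end{theorem}

\begin{proof}
We follow \cite{HXZ}, but integrate over a neighborhood of the support, which removes the factor $2$. Let $L\geq\LIP(u)$. The set $\hat E_\lambda(x)$ lies in the closed ball of radius $(L/\lambda)^{p/N}$ about $x$. So for large $\lambda$,
\begin{equation}\label{dom}
h_\lambda\leq L^p\Theta\ \text{ on }X,\qquad h_\lambda=0\ \text{ where }\d_{\operatorname{supp}u}>(L/\lambda)^{p/N}.
\end{equation}
Fix $x$ and $L'>\Lip(u)(x)$. Since $\hat E_\lambda(x)$ shrinks to $x$, for large $\lambda$ it lies in the closed ball of radius $(L'/\lambda)^{p/N}$. Hence $\varlimsup_\lambda h_\lambda\leq\theta_N^+\Lip(u)^p$ wherever $\theta_N^+<\infty$, that is, a.e. The reverse Fatou lemma and \eqref{dom} conclude the proof.
\end{proof}

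Compact Ahlfors $N$-regular spaces satisfy (B), and also (A) by the Lebesgue density theorem. The following examples, constructed in Appendix \ref{app}, therefore satisfy all of Assumption \ref{assump}.

\begin{counterexample}\label{sharp}
Let $p,N\geq1$. For Lipschitz functions on compact Ahlfors $N$-regular spaces:
\begin{itemize}
\item[\rm(i)] \eqref{IV} fails with any constant smaller than $1$;
\item[\rm(ii)] \eqref{II} fails with any constant larger than $\cu$, if $N=1$ or $N\geq2$;
\item[\rm(iii)] \eqref{I} fails with any constant larger than $a^{N-1}$;
\item[\rm(iv)] if $\Psi:[0,1]\to[0,\infty)$ is non-decreasing and
\[
\li F_\lambda(u)\geq\int_X\theta_N^-\lip(u)^p\,\Psi\Big(\frac{\lip(u)}{\Lip(u)}\Big)\,\d\mm
\]
always holds, then $\Psi(t)=O(t^N)$ as $t\to0$.
\end{itemize}
\end{counterexample}

\section{Sobolev and BV spaces}\label{sobolev}

Let $r_1>0$, and let $\vartheta:X\to[0,\infty)$ be any bounded Borel function such that
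\begin{equation}\label{mass}
\mm(B_r(x))\geq\vartheta(x)r^N\qquad\forall\,x\in X,\ 0<r\leq r_1 .
\end{equation}
We show that functions of bounded energy are close to Lipschitz functions. The proof starts from a two-point estimate, of a kind used on doubling spaces in \cite[Section 2]{DHYYZ}. We then regularize by a variant of the Hopf--Lax formula (cf.\ \cite{AGS}), which needs no doubling.

\begin{lemma}\label{HL}
Let $u$ be Borel with $|u|\leq M$, and let $\lambda r_1^q\geq2M$. There is a bounded Lipschitz function $v$ such that, everywhere on $X$ and with $C=C(p,N)$,
\[
\vartheta\Lip(v)^p\leq Ch_\lambda,\qquad\vartheta|v-u|^{N/q}\leq C\lambda^{-p/q}h_\lambda .
\]
\end{lemma}

\begin{proof}
Let $e(x):=\mm(\hat E_\lambda(x))$ and $\varrho(x):=\sup\{r\in[0,r_1]:\mm(B_r(x))\leq2e(x)\}$, where $B_0(x)=\emptyset$. By \eqref{mass},
\begin{equation}\label{rho}
\vartheta\lambda^p\varrho^N\leq2h_\lambda .
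\end{equation}
\textbf{Claim:} $|u(x)-u(z)|\leq2\lambda\big(\varrho(x)+\d(x,z)+\varrho(z)\big)^q$ for all $x,z\in X$.

By symmetry, assume $e(x)\geq e(z)$. If $\varrho(x)=r_1$, the claim follows from $|u|\leq M$. Otherwise let $\varrho(x)<r\leq r_1$. Then $\mm(B_r(x))>e(x)+e(z)$, so some $y\in B_r(x)$ lies outside $\hat E_\lambda(x)\cup\hat E_\lambda(z)$. Hence $|u(x)-u(z)|\leq\lambda r^q+\lambda(r+\d(x,z))^q$. Letting $r\downarrow\varrho(x)$ proves the claim.

Set $D(x,z):=\d(x,z)+\varrho(z)$ and
\[
v(x):=\inf_{z\in X}\big\{u(z)+2^{q+1}\lambda D(x,z)^q\big\}.
\]
For any $x,x',z$, the claim gives $|u(x)-u(z)|\leq2^q\lambda(D(x',x)^q+D(x',z)^q)$. Therefore
\[
u(z)+2^{q+1}\lambda D(x',z)^q\geq u(x)+2^q\lambda\big(D(x',z)^q-D(x',x)^q\big).
\]
Taking $x'=x$, and using the competitor $z=x$, we get $|v-u|\leq2^{q+1}\lambda\varrho^q$. The same inequality shows that, in the infimum defining $v(x')$, a point $z$ with $D(x',z)>3D(x',x)$ is a worse competitor than $x$. So both $v(x)$ and $v(x')$ can be computed using only points $z$ for which $D(x,z)$ and $D(x',z)$ are at most $3\varrho(x)+4\d(x,x')$. It follows that
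\[
|v(x)-v(x')|\leq2^{q+1}q\lambda\big(3\varrho(x)+4\d(x,x')\big)^{q-1}\d(x,x').
\]
As $v$ and $\varrho$ are bounded, $v$ is Lipschitz, and $\Lip(v)\leq C\lambda\varrho^{N/p}$. Both estimates now follow from \eqref{rho}, since $N/q-p=-p/q$.
\end{proof}

\begin{theorem}\label{gamma}
Let $(X,\d,\mm)$ be any metric measure space and let $\vartheta$ be as in \eqref{mass}. If $\lambda_j\to+\infty$ and $u_j\to u$ in $L^p(\mm)$, then
\[
\varliminf_{j\to\infty}F_{\lambda_j}(u_j)\geq c\,\Ch_p^{\vartheta\mm}(u),\qquad c=c(p,N)>0 .
\]
\end{theorem}

\begin{proof}
Let $\nu:=\vartheta\mm$. We may assume $F_{\lambda_j}(u_j)\to\mathcal F<\infty$. Let $\pi$ be the truncation to $[-M,M]$; it does not increase $F_\lambda$. Lemma \ref{HL}, applied to $\pi(u_j)$, gives Lipschitz functions $v_j$ with $\varlimsup_j\int\Lip(v_j)^p\,\d\nu\leq C\mathcal F$ and $\pi(v_j)\to\pi(u)$ in $\nu$-measure.

Fix $x_0\in X$ and let $\zeta:=\min\{1,(R+1-\d(\cdot,x_0))_+\}$. Then $\zeta\pi(v_j)\to\zeta\pi(u)$ in $L^p(\nu)$, and $\Lip(\zeta\pi(v_j))\leq\Lip(v_j)+|\pi(v_j)|\Lip(\zeta)$. Hence
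\[
\Ch_p^\nu(\zeta\pi(u))^{1/p}\leq(C\mathcal F)^{1/p}+\|u\|_{L^p(X\setminus B_R(x_0),\nu)} .
\]
Let $R,M\to\infty$ and use lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
All four functionals are lower semicontinuous on $L^p(\mm)$. By \eqref{IV}, at each $v\in\Lip_b(X)$ they are at most $\beta\int\Lip(v)^p\,\d\mm$. So they are at most $\beta\Ch_p$.

Theorem \ref{BES}(i) and dominated convergence give $\Ch_p(v)\leq\int|\D v|_*^p\,\d\mm$ for $v\in\Lip_b(X)$. With \eqref{I} and the lower semicontinuity of $\Ch_p$, this is the lower bound in (a). The lower bound in (b) is Theorem \ref{gamma} with $\vartheta=\alpha$.
\end{proof}

\begin{remark}
The uniform mass bound in (b) cannot be weakened to $\theta_N^-\geq\alpha$ a.e. Take $N=2$, $p=5$, and $X=\{(s,t)\in\R^2:|s|\leq1,\ |t|\leq|s|^3\}$ with Lebesgue measure. For $u=\chi_{\{s>0\}}$ and $r=\lambda^{-1/q}$ we have $F_\lambda(u)\leq Cr^{-7}r^8\to0$. On the other hand, for Lipschitz $v$ the average $\bar v(s):=\int_0^1v(s,\xi|s|^3)\,\d\xi$ satisfies $\int|\bar v'|^5|s|^3\,\d s\leq C\int\Lip(v)^5\,\d\mm$. Since $|s|^{-3/4}$ is integrable, H\"older's inequality makes these averages equicontinuous when the energies are bounded. Thus $\Ch_5(u)=\infty$.
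\end{remark}

\section{Equivalence with Lipschitz differentiability}\label{equivalence}

If $X$ is not a Lipschitz differentiability space, we construct a function whose pointwise Lipschitz constant is almost invisible to $F_\lambda$. The idea of summing nearly flat functions at widely separated scales comes from \cite{BS,Bate,Schioppa}. We also make each summand live on a set of small measure, so that $F_\lambda$ is small for \emph{all} large $\lambda$.

\begin{lemma}\label{block}
If $X$ is not a Lipschitz differentiability space, there is a compact set $A_0$ with $\mm(A_0)>0$ and the following property. For every compact $K\subset A_0$ and all $\epsilon,\eta>0$, there are a compact $K'\subset K$ and a $1$-Lipschitz function $g$ such that:
\begin{itemize}
\item $\mm(K\setminus K')<\epsilon$, $|g|\leq\eta$, and $g=0$ outside $K^\eta$;
\item every $x\in K'$ has $\Lip_a(g)(x)<\epsilon$, and $|g(x)-g(y)|>\frac16\d(x,y)$ for some $y\in X$.
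\end{itemize}
\end{lemma}

\begin{proof}
Let $U_n$ be the essential union of the sets $\{\Lip(f)>n|\D f|_*\}$ over all Lipschitz $f$. If $\bigcap_nU_n$ were null, the last condition of Theorem \ref{BES}(ii) would hold with $\omega_x(t)=t\min\{n:x\notin U_n\}$. So we can choose a compact $A_0\subset\bigcap_nU_n$ of positive measure.

Take $n>1/\epsilon$ and consider rational multiples of countably many functions realizing $U_n$. We see that $K$ is covered, up to a null set, by countably many sets $\{\frac12<\Lip(f)<1,\ |\D f|_*<\epsilon\}$. Subdividing them, we find finitely many disjoint compact sets $K_i\subset K$, covering $K$ up to measure less than $\epsilon/3$, with Lipschitz functions $f_i$ and numbers $s_i>\operatorname{diam}K_i$ such that
\[
\Lip(f_i)(x)>\tfrac12,\quad|\D f_i|_*(x)<\epsilon,\quad|f_i-f_i(x)|\leq\d(\cdot,x)\ \text{ on }B_{s_i}(x)\qquad(x\in K_i).
\]
Let $\tilde f_i$ be a $1$-Lipschitz extension of $f_i|_{K_i}$. Near $K_i$ we have $|f_i-\tilde f_i|\leq2\d_{K_i}$, so $\Lip(\tilde f_i)+2\Lip(\d_{K_i})>\frac12$ on $K_i$. By \eqref{local}, both $\tilde f_i$ and $\d_{K_i}$ have minimal $*$-upper gradient less than $\epsilon$ a.e.\ on $K_i$. Subdivide once more, losing less than $\epsilon/3$ in measure, and replace $f_i$ by one of these two functions. We may then assume that $f_i$ is $1$-Lipschitz, with $\Lip(f_i)>\frac16$ and $|\D f_i|_*<\epsilon$ on $K_i$.

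Choose $0<\delta\leq\eta/2$ with $4\delta$ less than the mutual distances of the $K_i$, and set
\[
f:=\max_i\min\big\{\operatorname{dist}(f_i,\delta\mathbb Z),\ (2\delta-\d_{K_i})_+\big\}
\]
(with $f:=0$ if there are no $K_i$). This function is $1$-Lipschitz, is bounded by $\eta$, and vanishes outside $K^\eta$. Near $K_i$ it equals $\operatorname{dist}(f_i,\delta\mathbb Z)$. Hence $\Lip(f)=\Lip(f_i)>\frac16$ on $K_i$, and $|\D f|_*<\epsilon$ a.e.\ on $K_i$ by \eqref{local}.

Let $g_j$ be the approximations of $f$ from Theorem \ref{BES}(i). For a.e.\ $x\in\bigcup_iK_i$, the second item of the lemma holds at $x$ for all large $j$. Take $g=g_j$ with $j$ large, and obtain $K'$ by inner regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDS}]
${\bf(a)}\Rightarrow{\bf(b)}$ follows from \eqref{I} and Theorem \ref{BES}(ii), and ${\bf(b)}\Rightarrow{\bf(c)}$ is trivial. For ${\bf(c)}\Rightarrow{\bf(a)}$, suppose that (a) fails, and let $A_0$ be given by Lemma \ref{block}.

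\paragraph{Step 1.} Fix $0<\epsilon<\frac1{12}$ and put $\epsilon_k:=2^{-k}\epsilon$ for $k\geq1$. By (B), $\mm$ has no atoms. So there are Borel sets $D_k\subset A_0$ with $\mm(D_k)\to0$ such that each point of $A_0$ lies in infinitely many of them.

Set $\rho_0:=1$. Given a compact set $A_{k-1}$ and $\rho_{k-1}>0$, choose a compact $K_k\subset D_k\cap A_{k-1}$ with $\mm((D_k\cap A_{k-1})\setminus K_k)<\epsilon_k$. Choose $0<\eta_k\leq\epsilon_k\rho_{k-1}/2$ so small that $V_k:=K_k^{3\eta_k/\epsilon_k}$ satisfies $\mm(V_k\setminus K_k)<\epsilon_k$. Let $K_k'$ and $g_k$ be given by Lemma \ref{block} for $K_k,\epsilon_k,\eta_k$, and set
\[
A_k:=K_k'\cup\{x\in A_{k-1}:\d_{K_k}(x)\geq2\eta_k\}.
\]
This set is compact, $\mm(A_{k-1}\setminus A_k)<2\epsilon_k$, and $\Lip_a(g_k)<\epsilon_k$ on $A_k$. By compactness there is $0<\rho_k\leq\eta_k$ such that
\begin{equation}\label{flatk}
g_k\text{ is $\epsilon_k$-Lipschitz on }B_{2\rho_k}(z)\qquad\forall z\in A_k .
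\end{equation}
Let $u:=\sum_kg_k$ and $A_\infty:=\bigcap_kA_k$. Then $u=0$ outside $A_0^\epsilon$, $\mm(A_0\setminus A_\infty)\leq2\epsilon$, and $\mm(V_k)\to0$.

\paragraph{Step 2.} Call $k$ \emph{active} for the pair $(x,y)$ if $|g_k(x)-g_k(y)|>\epsilon_k\d(x,y)$. In that case $\d(x,y)<2\eta_k/\epsilon_k\leq\rho_{k-1}$, and one of the two points lies in $K_k^{\eta_k}$. So both points lie in $V_k$, and both lie in $B_{2\rho_{k-1}}(z)$ for some $z\in K_k\subset A_{k-1}$. By \eqref{flatk}, no index $j<k$ is active. Thus each pair has at most one active index, and $\LIP(u)\leq1+\epsilon\leq2$.

If $x\in K_k'$ and $y$ is the point from Lemma \ref{block}, then $k$ is active. Hence $0<\d(x,y)<\rho_{k-1}$ and $|u(x)-u(y)|\geq(\frac16-\epsilon)\d(x,y)$. The sets $(D_k\cap A_{k-1})\setminus K_k'$ have summable measures, so a.e.\ point of $A_\infty$ lies in infinitely many $K_k'$. Therefore
\begin{equation}\label{big}
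\int_X\theta_N^-\Lip(u)^p\,\d\mm\geq12^{-p}\int_{A_\infty}\theta_N^-\,\d\mm .
\end{equation}

\paragraph{Step 3.} Put $r:=(\epsilon/\lambda)^{p/N}$ and $r':=(2/\lambda)^{p/N}$. Let $x\in A_\infty$ and $y\in\hat E_\lambda(x)$, so that $\d(x,y)\leq r'$. If $\d(x,y)>r$, then $|u(x)-u(y)|>\epsilon\,\d(x,y)$, and some $k$ is active. By Step 2 and \eqref{flatk}, $x\in V_k$ and $\rho_k\leq\d(x,y)<\rho_{k-1}$.

The ratio $r'/r$ is fixed and $\rho_k/\rho_{k-1}\to0$. So for large $\lambda$, at most two of the intervals $[\rho_k,\rho_{k-1})$ meet $(r,r']$, and their indices tend to infinity with $\lambda$. Consequently $h_\lambda\leq\epsilon^p\Theta$ on $A_\infty$, outside a set whose measure tends to $0$. Using \eqref{dom} on the rest of $X$, we get
\[
\ls F_\lambda(u)\leq\epsilon^p\int_{A_0}\Theta\,\d\mm+2^p\int_{A_0^{2\epsilon}\setminus A_\infty}\Theta\,\d\mm .
\]
As $\epsilon\to0$, this bound tends to $0$ by (B). The right-hand side of \eqref{big} tends to $12^{-p}\int_{A_0}\theta_N^-\,\d\mm>0$. Hence (c) fails.
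\end{proof}

\appendix
\section{Proof of Counterexample \ref{sharp}}\label{app}

All sequence spaces below carry the uniform product probability measure. For $N=1$, parts (ii) and (iii) follow from $u(t)=t$ on $[0,1]$.

\begin{proof}[Proof of (i)]
Let $n$ be so large that $\rho:=(2n)^{-1/N}<\frac14$. Let $X$ consist of the sequences $(x_k)_{k\geq0}$ in $\{0,1\}\times\{1,\dots,n\}$, and let $\xi_k(x)\in\{0,1\}$ be the first component of $x_k$. If $x$ and $y$ first differ at the index $k$, set $\d(x,y):=\rho^k$ when $\xi_k(x)\neq\xi_k(y)$, and $\d(x,y):=2\rho^k$ otherwise. This is a metric. The closed balls of radii $\rho^k$ and $2\rho^k$ have measures $\frac{n+1}{2n}\rho^{kN}$ and $\rho^{kN}$, so $\theta_N^+=\frac{n+1}{2n}$.

The function $u:=\sum_k\rho^k\xi_k$ is $(1-\rho)^{-1}$-Lipschitz. The pairs at distance $\rho^k$ have measure $\frac12\rho^{kN}$ and satisfy $|u(x)-u(y)|\geq(1-2\rho)\rho^k$. Taking $\lambda=(1-2\rho)\rho^{-kN/p}$ with $k\to\infty$, we obtain
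\[
\ls F_\lambda(u)\geq\frac{(1-2\rho)^p}2,\qquad\int_X\theta_N^+\Lip(u)^p\,\d\mm\leq\frac{n+1}{2n(1-\rho)^p}.
\]
Both bounds tend to $\frac12$ as $n\to\infty$.
\end{proof}

For (ii) and (iii) we use $X=[0,1]\times Y$, with the product measure, the distance $|t-t'|+\d_Y(y,y')$, and $u(t,y)=t$. Testing with the segments $[0,1]\times\{y\}$ shows that $|\D u|_*=1$ a.e.

\begin{proof}[Proof of (ii)]
Let $N\geq2$ and $Y=[0,1]$, with Lebesgue measure and $\d_Y(y,y')=|y-y'|^{1/(N-1)}$. Around an interior point, use as coordinates the distance $s$ to that point and $\xi=|t-t'|/s\in[0,1]$. For small $s$ the measure becomes $4(N-1)s^{N-1}(1-\xi)^{N-2}\,\d s\,\d\xi$, so $\theta_N^\pm=4/N$. The set $\hat E_\lambda$ is given by $0<s^N\leq(\xi/\lambda)^p$. Hence, for large $\lambda$,
\[
h_\lambda=\frac4N(N-1)\int_0^1\xi^p(1-\xi)^{N-2}\,\d\xi=\frac4N\,\cu
\]
at that point. The same number bounds $h_\lambda$ everywhere, so equality holds in \eqref{II}.
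\end{proof}

\begin{proof}[Proof of (iii)]
Let $N>1$, $n\geq2$ and $\rho:=n^{-1/(N-1)}$. Let $Y$ consist of the sequences $(y_k)_{k\geq1}$ in $\{1,\dots,n\}$, with $\d_Y(y,y')=\rho^k$ when the first difference is at $k$. Open balls in $Y$ with radius in $(\rho^{k+1},\rho^k]$ have measure $\rho^{k(N-1)}$. At a point of $(0,1)\times Y$ and for small $r$, the volume $\mm(B_r)=2\int_0^r\mm_Y(B_s)\,\d s$ is therefore affine on each $[\rho^{k+1},\rho^k]$, and is at least $2(1-\rho)r^N$ at the endpoints. By the convexity of $r^N$, $\theta_N^-\geq2(1-\rho)$.

Choose $r$ and $\lambda$ with $ar=(1-\rho)\rho^k$ and $\lambda r^{q-1}=1$. A pair in $E_{\lambda,u}$ at distance $sr$ satisfies $s^qr\leq|t-t'|\leq sr$. Hence $|t-t'|\leq r$ and $\d_Y(y,y')\leq(s-s^q)r\leq ar<\rho^k$. Thus
\[
F_\lambda(u)\leq r^{-N}\cdot2r\,\rho^{k(N-1)}=2a^{N-1}(1-\rho)^{1-N}.
\]
Let $k\to\infty$ and then $n\to\infty$.
\end{proof}

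\begin{proof}[Proof of (iv)]
Let $\rho:=2^{-1/N}$. Let $X$ consist of the binary sequences $(x_j)_{j\geq0}$, with $\d(x,y)=\rho^j$ when the first difference is at $j$. Then $\theta_N^-=\frac12$, and each sphere of radius $\rho^j$ has measure $2^{-j-1}$. Fix $k\geq1$. Call an index $j$ \emph{special} if $i^2\leq j<i^2+qk$ for some $i\in\N$, and set
\[
u:=(1-\rho)\sum_{j\geq0}\rho^j\phi_j,\qquad\phi_j(x):=\begin{cases}x_jx_{j+1}\cdots x_{j+k-1}&\text{if $j$ is special},\\ x_j&\text{otherwise}.\end{cases}
\]
If $\d(x,y)=\rho^j$, only terms with index larger than $j-k$ can differ, so $\LIP(u)\leq\rho^{-k}$. Fix $x_0,\dots,x_{j-1}$ and compare the tails $000\dots$ and $111\dots$. This shows that $u$ oscillates by at least $(1-\rho)\rho^j$ on each closed ball of radius $\rho^j$. So $\lip(u)\geq c_0:=\rho(1-\rho)/2$ everywhere.

Let $n=i^2$ with $i$ large, and let $\lambda:=2\rho^{-nN/p}$, so that $\lambda^p=2^{p+n}$. A pair at distance $\rho^j$ belongs to $E_{\lambda,u}$ exactly when
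\begin{equation}\label{thr}
|u(x)-u(y)|\geq2\rho^{j+(j-n)N/p}=2\rho^{n+(j-n)q}.
\end{equation}

\noindent\textbf{Case 1:} $j\leq n$. If no index in $(j-k,j)$ is special, then $|u(x)-u(y)|\leq\rho^j$ and \eqref{thr} fails. Otherwise $j<(i-1)^2+(q+1)k$. Then $n-j$ is large, and \eqref{thr} fails because $|u(x)-u(y)|\leq\rho^{j-k}$.

\noindent\textbf{Case 2:} $j=n+l$ with $1\leq l\leq k$. The terms with index less than $n$ agree at $x$ and $y$. Those with index at least $n+ql$ contribute at most $\rho^{n+ql}$. So \eqref{thr} forces some $\phi_\nu$ with $n\leq\nu<n+ql$ to be non-zero at $x$ or at $y$. These indices are special, so $\mm(\{\phi_\nu\neq0\})=2^{-k}$. Such pairs have measure at most $(ql+1)2^{-k-n-l}$.

\noindent\textbf{Case 3:} $j>n+k$. All these pairs together have measure at most $2^{-n-k}$.

Summing and letting $i\to\infty$, we get $\varliminf_\lambda F_\lambda(u)\leq C2^{-k}$ with $C=C(p,N)$. The assumed inequality then gives $\frac12c_0^p\Psi(c_02^{-k/N})\leq C2^{-k}$ for every $k$. Since $\Psi$ is non-decreasing, $\Psi(t)=O(t^N)$.
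\end{proof}

\end{document}
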